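\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Num}{Num}

\begin{document}

\title[Fano realizations]{Fano realizations of virtual flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coinvariant algebra of a finite Coxeter group $W$ plays the role of the cohomology of a flag variety, whether or not $W$ is a Weyl group. We determine when it is the cohomology ring of an actual smooth Fano variety. With complex coefficients this happens if and only if $W$ has no component of type $H_3$ or $H_4$. The result holds for Chow rings in every characteristic, and it assumes no group action, no cell decomposition and no compatibility with Schubert classes.

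We also show that a Fano manifold homotopy equivalent to a complete flag variety is isomorphic to it, and we observe that the Horrocks--Mumford bundle realizes the real coinvariant algebra of type $H_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group with complexified reflection representation $V$. Its coinvariant algebra $C_W$ is the quotient of $\Sym(V)$ by the ideal generated by the invariants of positive degree. For the symmetric group one gets
\[
C_{S_n}=\C[x_1,\ldots,x_n]/(e_1,\ldots,e_n),
\]
the cohomology ring of the variety of complete flags in $\C^n$. By Borel's theorem the same holds for every Weyl group and its flag variety $G/B$.

The remaining irreducible groups are $H_3$, $H_4$ and the dihedral groups $I_2(m)$ with $m=5$ or $m\ge 7$. They come with no algebraic group, and yet $C_W$ behaves like the cohomology of a smooth projective variety. It has a Schubert calculus (Hiller~\cite{Hi}) and it underlies Soergel's theory~\cite{So}. It also satisfies the hard Lefschetz theorem and the Hodge--Riemann relations (Elias--Williamson~\cite{EW}). Lanini--Zainoulline~\cite{LZ} treat it, in the form of an augmented structure algebra, as the Chow ring of a \emph{virtual} flag variety. They map the Chow ring of the flag variety of type $E_8$ to the virtual one of type $H_4$ by a twisted folding (see also Serizawa~\cite{Se}).

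It is customary to say that these virtual varieties do not exist. The easy argument for this uses the irrationality of the Cartan matrix, so it only excludes a variety on which the roots, or the Schubert divisors, are rational classes up to scalars. It says nothing about the ring $C_W$ itself, and for the ring the statement is partly false. The complex coinvariant algebra of \emph{every} dihedral group is the cohomology of a Fano manifold, namely of a projective space blown up at a point (Example~\ref{ex:dihedral}). The algebras of types $H_3$ and $H_4$ are defined over $\Q$ (Remark~\ref{rem:rational}), so rationality does not rule them out either.

Our main result (Theorem~\ref{thm:main}) settles the existence problem among smooth Fano varieties, a class which contains all flag varieties. Over any algebraically closed field it says that
\begin{quote}
\emph{$C_W$ is the Chow ring, with complex coefficients, of a smooth Fano variety if and only if $W$ has no component of type $H_3$ or $H_4$.}
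\end{quote}
The same is true for the Chow ring modulo numerical equivalence and, over $\C$, for singular cohomology. Only an isomorphism of graded $\C$-algebras is assumed. In particular, all rational and real forms of $C_W$ are allowed.

The proof recovers the roots from the geometry. By Mori theory, every extremal ray gives a linear form $\ell$ such that a large power of $\ell$ divides a harmonic polynomial of $W$ (Proposition~\ref{prop:ray}). We classify such forms in types $H_3$ and $H_4$ using Klein's icosahedral invariants (Theorem~\ref{thm:admissible}). They are the roots and, for $H_3$, possibly twelve isotropic directions. The isotropic directions are then excluded by an arithmetic argument. It follows that the nef cone is a Weyl chamber with rational walls, which is impossible.

In the last section we turn to real coefficients. We characterize complete flag varieties by a single quadratic relation between divisor classes (Theorem~\ref{thm:definite}). As an application, a Fano manifold homotopy equivalent to $G/B$ is isomorphic to $G/B$ (Corollary~\ref{cor:homotopy}). This is an analogue of the Hirzebruch--Kodaira theorem~\cite{HK} for projective spaces, and it contains the rigidity of $G/B$ in smooth families of Fano manifolds proved by Weber--Wi\'sniewski~\cite{WW}.

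The idea of attaching reflections to the extremal rays of a Fano manifold is due to Mu\~noz, Occhetta, Sol\'a Conde and Watanabe~\cite{MOSW}. It led to the characterization of $G/B$ by Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski~\cite{OSWW}, on which our last section relies. Those papers assume that all elementary contractions are smooth $\PP^1$-fibrations, whereas our main theorem assumes nothing about the contractions. In Picard number two, the closest earlier work we know is the classification of rank two Fano bundles by Mu\~noz--Occhetta--Sol\'a Conde~\cite{MOS}.

We do not decide whether $C_{H_3}$ or $C_{H_4}$ is the cohomology of a projective manifold which is not Fano. Example~\ref{ex:HM} shows that the corresponding question in rank two is tied to Hartshorne's conjecture on vector bundles.

\section{Harmonic polynomials and their linear factors}

We assume $V^W=0$. Set $S=\Sym(V)$ and write $C_W=S/I$. An element $f\in S$ is a polynomial function on $V^*$. It is also a differential operator $\partial_f$ with constant coefficients acting on polynomial functions on $V$. We fix an invariant nondegenerate quadratic form $q\in I$.

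By a \emph{mirror} we mean a reflecting hyperplane in $V$, and by a \emph{root} any nonzero linear form whose kernel is a mirror. Let $N$ be the number of mirrors and let $\Pi$ be a product of $N$ roots, one for each mirror. The ideal $I$ is generated by a regular sequence of basic invariants, so it has no zero in $V^*\setminus\{0\}$. By Steinberg~\cite{St},
\[
I=\{f\in S\mid \partial_f\Pi=0\}.
\]
Thus $C_W$ is Gorenstein with socle in degree $N$. The polynomials
\[
U_g=\partial_g\Pi,\qquad g\in S,
\]
are killed by $I$ and are called \emph{harmonic}.

For a nonzero $\ell\in V^*$ we set $V_\ell=\ker\ell\subset S_1$. A form of degree $n$ is divisible by $\ell^F$ if and only if it is killed by all derivatives of order $n-F+1$ along $V_\ell$. So for $g\in S_k$ and $1\le F\le N-k$ we have
\begin{equation}\label{eq:dual}
\ell^F\mid U_g\quad\Longleftrightarrow\quad g\cdot V_\ell^{\,N-k-F+1}\subset I.
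\end{equation}

\begin{dfn}
A nonzero $\ell\in V^*$ is \emph{admissible} for $W$ if there are $k\ge 0$ and $g\in S_k\setminus I$ such that $\ell^{\max(k,1)}$ divides $U_g$.
\end{dfn}

\begin{ex}
The forms which are admissible with $k=0$ are the roots. For a dihedral group every $\ell$ is admissible, since the condition $\ell\mid\partial_E\Pi$ is one linear equation on $E\in\C^2$. In type $D_n$ the polynomial $\Pi$ is even in the coordinate $x_1$, so $x_1$ is admissible although it is not a root.
\end{ex}

\begin{lem}\label{lem:cauchy}
Let $f\in S_d$ satisfy $f(\ell)\neq 0$. If a polynomial $U$ is killed by $\partial_f$ and is divisible by $\ell^d$, then $U=0$.
\end{lem}

\begin{proof}
Otherwise $U=\ell^mU'$ with $m\ge d$ and $\ell\nmid U'$. Then
\[
\partial_fU\equiv m(m-1)\cdots(m-d+1)f(\ell)\,\ell^{m-d}U'\not\equiv 0\pmod{\ell^{m-d+1}}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tangent}
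Suppose $q(\ell)=0$, and let $h\in V$ be the differential of $q$ at $\ell$. If $\partial_qU=0$ and $\ell^F\mid U$ with $F\ge 1$, then $\ell^{F+1}\mid\partial_hU$.
\end{lem}

\begin{proof}
Write $U=\ell^FU'$. Since $q(\ell)=0$, the Leibniz rule gives
\[
0=\partial_qU=F\ell^{F-1}\partial_hU'+\ell^F\partial_qU',
\]
so $\ell\mid\partial_hU'$. As $\ell(h)=2q(\ell)=0$, we have $\partial_hU=\ell^F\partial_hU'$.
\end{proof}

\section{Icosahedral invariants on the null quadric}

We recall some classical facts (see \cite{Kl} and \cite{DV}). Let $A$ be a two-dimensional complex vector space and let $\Gamma\subset SL(A)$ be the binary icosahedral group. Its orbits on $\PP^1=\PP(A^*)$ are the $12$ \emph{vertices}, the $20$ \emph{faces}, the $30$ \emph{edges}, and free orbits of $\Gamma/\{\pm1\}$ of size $60$. The three special orbits are the zero sets of invariant binary forms $\phi,\psi,\chi$ with simple roots. These forms span the invariants of degrees $12$, $20$ and $30$. The group $\Gamma$ is the full stabilizer of the set of vertices in $SL(A)$.

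Let $\tau$ be the golden section and $\zeta=e^{2\pi i/5}$. In a suitable coordinate the vertices form the six antipodal pairs
\begin{equation}\label{eq:vertices}
\{0,\infty\}\quad\text{and}\quad\{\zeta^j\tau^{-1},\,-\zeta^j\tau\},\quad j=0,\ldots,4.
\end{equation}
The antipode of a vertex is the other fixed point of its stabilizer.

For $W$ of type $H_3$ or $H_4$ we write $f_d$ for the basic invariant of degree $d$, so that $q=f_2$. We set $R=S/(q)$ and let $Q\subset\PP(V^*)$ be the quadric $q=0$. We denote by $\BB\subset Q$ the zero set of the second basic invariant.

\underline{In type $H_3$} we have $V=\Sym^2A$, $N=15$ and $Q=\PP^1$. Up to scalars,
\[
R=\bigoplus_j\Sym^{2j}A,\qquad f_6=\phi,\quad f_{10}=\psi\quad\text{in }R.
\]
So $\BB$ is the set of vertices. Two antipodal vertices are the two isotropic lines orthogonal to one of the six five-fold axes.

\underline{In type $H_4$} we have $V=A\otimes A'$, where $A'$ is a second copy of $A$ with group $\Gamma'$ and invariants $\phi',\psi',\chi'$. Here $N=60$ and $Q=\PP^1\times\PP^1$. The rotation subgroup of $W$ is $(\Gamma\times\Gamma')/\{\pm 1\}$, and reflections interchange the two rulings of $Q$. The basic invariants are nonzero in $R$ and are fixed by $\Gamma\times\Gamma'$. Hence, up to scalars,
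\[
R=\bigoplus_j\Sym^jA\otimes\Sym^jA',\qquad f_{12}=\phi\phi',\quad f_{20}=\psi\psi',\quad f_{30}=\chi\chi'\quad\text{in }R.
\]
So $\BB$ is a union of $24$ lines. The equations $q=f_{12}=f_{20}=0$ define the set $\Sigma$ of pairs (vertex, face) and (face, vertex). It has $480=2\cdot 12\cdot 20$ points, so it is a reduced complete intersection.

In both types $R$ is a domain. A nonzero vector lies on at most $5$ mirrors in type $H_3$ and on at most $15$ mirrors in type $H_4$. The pointwise stabilizer of the intersection of two distinct mirrors is dihedral of order $2m$ with $m\in\{2,3,5\}$.

\begin{rem}\label{rem:rational}
Klein's forms $\phi,\psi,\chi$ have integer coefficients in the coordinate of \eqref{eq:vertices}. So the above presentations show that $C_{H_3}$ and $C_{H_4}$ are defined over $\Q$, although the representation $V$ is not.
\end{rem}

\section{Admissible forms in types $H_3$ and $H_4$}

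In the next four lemmas $W$ is of type $H_3$ or $H_4$. We fix a nonzero $\ell\in V^*$ and an element $g\in S_k\setminus I$ with $k\ge1$ and $\ell^k\mid U_g$.

\begin{lem}\label{lem:one}
If $k=1$, then $\ell$ is a root.
\end{lem}

\begin{proof}
Write $g=E\in V$ and suppose that $\ell$ is not a root. In this proof ``real'' refers to the Euclidean real form of $V$. On $V_\ell$ we have
\[
0=\frac{\partial_E\Pi}{\Pi}=\sum_\alpha\frac{\alpha(E)}{\alpha},
\]
where $\alpha$ runs over the factors of $\Pi$. If $\alpha(E)\neq0$, the pole along $V_\ell\cap\ker\alpha$ must cancel. So this subspace lies on a second mirror, and hence it is real. There are at least $10$ such $\alpha$, and a subspace of codimension two lies on at most $5$ mirrors. Therefore $V_\ell$ is spanned by two real subspaces, so it is real and $q(\ell)\ne0$. Replacing $E$ by its real or imaginary part, we may assume that $E$ is real too.

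Let $\sigma$ be the orthogonal reflection in $V_\ell$. The polynomial $U_E+\sigma U_E$ is $\sigma$-invariant and vanishes on $V_\ell$, so it is divisible by $\ell^2$. It is killed by $\partial_q$, so it is zero by Lemma~\ref{lem:cauchy}. Hence $\sigma$ preserves the annihilator $J=\{f\mid Ef\in I\}$ of $U_E$.

Let $d=6$ in type $H_3$ and $d=12$ in type $H_4$. The third basic invariant has degree greater than $d+1$. So $J_d$ consists of those $f\in S_d$ for which $f_d$ divides $Ef$ in $R$.

In type $H_4$ the real vector $E$ cuts a smooth conic on $Q$, so it is coprime to $\phi\phi'$. Hence the zero set of $J_d$ is $\BB$, and $\sigma$ preserves $\BB$. The product of $\sigma$ with a reflection of $W$ is then a rotation preserving the vertices in both rulings. So it lies in $(\Gamma\times\Gamma')/\{\pm1\}$, and $\sigma\in W$.

In type $H_3$ the zero set of $J_d$ consists of the vertices at which $E$ does not vanish. As $E$ is real, this is either $\BB$ or the complement of one antipodal pair in $\BB$. So $\sigma$ permutes at least five of the six five-fold axes. The orthogonal projections onto the six axes add up to a scalar, so $\sigma$ permutes all six, and again $\sigma\in W$.

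In both cases $\sigma$ is a reflection of $W$, contrary to the assumption on $\ell$.
\end{proof}

From now on $k\ge2$. Let $f_d$ be the basic invariant of least degree with $f_d(\ell)\neq0$. Lemma~\ref{lem:cauchy} gives $k<d$, so $d>2$ and $q(\ell)=0$. Let $h$ be as in Lemma~\ref{lem:tangent}.

\begin{lem}\label{lem:base}
The element $h^{d-k}g$ lies in the ideal generated by the basic invariants of degree less than $d$. Moreover, $[\ell]\in\BB$.
\end{lem}

\begin{proof}
By repeated use of Lemma~\ref{lem:tangent}, the harmonic polynomial $\partial_h^{d-k}U_g$ is divisible by $\ell^d$. It is zero by Lemma~\ref{lem:cauchy}, so $h^{d-k}g\in I_d$. This element vanishes at $\ell$, and so do the basic invariants of degree less than $d$, while $f_d$ does not. The first claim follows.

If $[\ell]\notin\BB$, we get $h^{d-k}g\in(q)$. Since $R$ is a domain, $g\in(q)\subset I$, a contradiction.
\end{proof}

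It remains to exclude $k\geq 2$ in type $H_4$. There $[\ell]=(a,a')\in\PP^1\times\PP^1$. Applying a reflection if necessary, we may assume that $a$ is a vertex. Let $x\in A$ and $y\in A'$ be nonzero linear forms vanishing at $a$ and $a'$. Then $h=xy$ up to a scalar and $V_\ell=xA'+Ay$. By \eqref{eq:dual},
\begin{equation}\label{eq:kill}
g\cdot V_\ell^{\,61-2k}\subset I.
\end{equation}

\begin{lem}\label{lem:lines}
In type $H_4$, if $k\ge 2$, then $k\le 19$ and $g$ vanishes on every line of $\BB$ which does not pass through $[\ell]$.
\end{lem}

\begin{proof}
We have $d=20$ or $d=30$. If $d=20$, then $k\le19$ and $h^{20-k}g\in(q,f_{12})$, which gives the claim.

Let $d=30$, so that $a'$ is a face and $[\ell]\in\Sigma$. By Lemma~\ref{lem:base}, $g$ vanishes at all points of $\Sigma$ where $xy\neq0$. Each of the $23$ lines of $\BB$ not passing through $[\ell]$ contains at least $19$ such points. So we are done if $k\le18$.

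Suppose $19\le k\le 29$. Choose $L\in V_\ell$ which vanishes at no point of $\Sigma$ other than $[\ell]$. By \eqref{eq:kill},
\[
gL^{61-2k}\equiv c\,f_{30}\pmod{(q,f_{12},f_{20})},\qquad \deg c=31-k\le12.
\]
The form $f_{30}$ has no zero on $\Sigma$. So $c$ vanishes at $[\ell]$ and at $19$ points of each of the $23$ lines, hence on these lines. Thus $c$ is divisible by $(\phi/x)\phi'$ in $\Sym(A)\otimes\Sym(A')$, and the quotient is either zero or an element of $A$. The quotient vanishes at $a$, so $c\in(q,f_{12})$.

It follows that $g$ vanishes on $\Sigma\setminus\{[\ell]\}$. Now $\Sigma$ is a reduced complete intersection of type $(2,12,20)$ in $\PP^3$. By the Cayley--Bacharach theorem \cite{EGH}, a form of degree at most $2+12+20-4=30$ which vanishes at all but one of its points vanishes at all of them. So $g\in(q,f_{12},f_{20})\subset I$, a contradiction.
\end{proof}

\begin{lem}\label{lem:wronski}
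In type $H_4$ the case $k\ge2$ does not occur.
\end{lem}

\begin{proof}
We first reduce to binary forms. If $a'$ is not a vertex, set $\epsilon=0$ and $g_1=g$. Suppose that $a'$ is a vertex. If $gV_\ell\subset I$, then $U_g$ is a multiple of $\ell^{60-k}$ with $60-k\ge d$, contrary to Lemma~\ref{lem:cauchy}. So, after interchanging the rulings if necessary, there is $u\in A$ with $g\cdot uy\notin I$. In this case set $\epsilon=1$ and $g_1=g\cdot uy$.

In both cases $g_1\in S_{k+\epsilon}\setminus I$, and its image in $R$ is divisible by $(\phi/x)\phi'$ by Lemma~\ref{lem:lines}. In particular $11\le k\le19$. By \eqref{eq:kill},
\[
g_1\cdot V_\ell^{\,j}\subset I,\qquad\text{where }j=61-2k-\epsilon.
\]

Choose $z\in A$ with $z(a)\neq0$ and set $e=(\phi/x)z\phi'\in R_{12}$. It is not a multiple of $f_{12}$, so it is nonzero in $C_W$. It is killed in $C_W$ by $xA'$. Since $\psi(a)\chi(a)\ne0$, we have
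\[
C_W/(xA')\simeq\Sym(A')/J,\qquad J=(\psi',\chi'),
\]
where $b\in\Sym^iA'$ corresponds to $z^ib$. So multiplication by $e$ maps $\Sym(A')/J$ onto the ideal $eC_W$. The source is Gorenstein with socle in degree $48$. The target is a nonzero ideal, so it contains the socle of $C_W$, which has degree $60=12+48$. Thus the map is injective on the socle, and it is an isomorphism.

Modulo $f_{12}$ we have $g_1=ez^ib$ with $i=k+\epsilon-12$ and $0\neq b\in\Sym^iA'$. As $zy\in V_\ell$, we conclude that
\[
y^jb\in J_{49-k}.
\]

Now consider the $\Gamma'$-stable linear system $J_n$ on $\PP^1$, where $n=54-k$. Since $35\le n\le43$, it has dimension
\[
r=(n-19)+(n-29)=60-2k.
\]
Let $m_0<\cdots<m_{r-1}$ be the orders of vanishing at $a'$ of its members. The Wronskian of $J_n$ is a nonzero binary form of degree
\[
r(n+1-r)=(60-2k)(k-5)\le312,
\]
and its order at $a'$ is $\sum_t(m_t-t)$. The system $J_n$ contains $y^jb\cdot\Sym^5A'$, so $m_{r-6+t}\ge j+t$ for $t=0,\ldots,5$. Hence this order is at least
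\[
6(j-r+6)=6(7-\epsilon)\ge36.
\]
The order is the same at every point of the $\Gamma'$-orbit of $a'$, and this orbit has at least $12$ points. As $12\cdot36>312$, we have a contradiction.
\end{proof}

We can now treat any group with an icosahedral component.

\begin{thm}\label{thm:admissible}
Let $W=W_1\times W_2$ act on $V=V_1\oplus V_2$, where $W_1$ is of type $H_3$ or $H_4$ and $W_2$ is arbitrary, possibly trivial. If $\ell$ is admissible for $W$, then one of the following holds:
\begin{itemize}
\item[(1)] $\ell\in V_2^*$;
\item[(2)] $\ell\in V_1^*$ is a root of $W_1$;
\item[(3)] $W_1$ is of type $H_3$, $\ell\in V_1^*$ and $[\ell]\in\BB$.
\end{itemize}
\end{thm}

\begin{proof}
If $W_2$ is trivial, this follows from Lemmas~\ref{lem:one}, \ref{lem:base} and~\ref{lem:wronski}. In general write $\Pi=\Pi_1\Pi_2$, $N_1=\deg\Pi_1$ and $\ell=\ell_1+\ell_2$. We may assume that $\ell_1\ne0$ and that $0\neq U_g=\ell^kU'$ with $\deg g=k\ge1$.

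Suppose $\ell_2\neq0$. The bihomogeneous components of $U_g$ have degrees between $N_1-k$ and $N_1$ in the variables of $V_1$. On the other hand, the highest and the lowest of these degrees in $\ell^kU'$ differ by at least $k$, with equality only if $U'$ is bihomogeneous. So $U'$ is bihomogeneous, and $\ell_1^kU'$ is the product of $\Pi_1$ with a polynomial on $V_2$. As $\Pi_1$ is squarefree, $k=1$. Writing $g=E_1+E_2$ with $E_i\in V_i$, we get
\[
\ell_1U'=\Pi_1\,\partial_{E_2}\Pi_2,\qquad \ell_2U'=\Pi_2\,\partial_{E_1}\Pi_1.
\]
Therefore $\partial_{E_1}\Pi_1$ is a nonzero multiple of $\Pi_1/\ell_1$. A root $\alpha$ of $W_1$ divides $\partial_{E_1}\Pi_1$ only if $\alpha(E_1)=0$. So the nonzero vector $E_1$ lies on all mirrors of $W_1$ but one, which is impossible.

Thus $\ell=\ell_1$. Write $g\equiv\sum_ig_ib_i$ modulo $I$, where the $b_i$ form a homogeneous basis of $C_{W_2}$ and the $g_i\in\Sym(V_1)$ are homogeneous of degree at most $k$. The polynomials $\partial_{b_i}\Pi_2$ are linearly independent, so $\ell^k$ divides each $\partial_{g_i}\Pi_1$. One of the latter is nonzero. Hence $\ell$ is admissible for $W_1$, and the first case applies.
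\end{proof}

\begin{rem}
Case (3) does occur. Let $x,z\in A$ be linearly independent, with $x$ vanishing at a vertex $[\ell]$. Then $g=z\phi/x$ has degree $6$, is not in $I$, and satisfies $gV_\ell\subset I$. So $U_g$ is a nonzero multiple of $\ell^9$.
\end{rem}

\section{Extremal rays and admissible forms}

Let $X$ be a smooth Fano variety of dimension $N$ over an algebraically closed field of any characteristic. We regard the class of a curve as a linear form on divisor classes.

By Mori's cone theorem \cite[III.1.2]{Ko}, the closed cone of curves of $X$ is generated by finitely many classes of rational curves. So the nef cone is a rational polyhedral cone, and its facets are cut out by the extremal rays. The next statement is a numerical form of the Ionescu--Wi\'sniewski inequality (see \cite[IV.2.6]{Ko}). It does not use the existence of contractions.

\begin{prop}\label{prop:ray}
Let $\ell$ span an extremal ray of $X$. There is an irreducible closed subvariety $Z\subset X$, of some codimension $k\ge0$, such that the polynomial $\lambda\mapsto\lambda^{N-k}\cdot Z$ on divisor classes is divisible by $\ell^{\max(k,1)}$.
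\end{prop}

\begin{proof}
Choose a rational curve $C$ of least anticanonical degree in the ray. Let $\mathcal V$ be an irreducible component of the space of rational curves containing $C$. Since the ray is extremal and the degree is minimal, $\mathcal V$ is proper. Let $Z$ be the union of its members. Let $k$ be the codimension of $Z$, and set $n=N-k$ and $F=\max(k,1)$.

By deformation theory $\dim\mathcal V\ge N-K_X\cdot C-3\geq N-2$. So the universal curve over $\mathcal V$ has dimension at least $N-1$. Hence for every $p\in Z$ there is a proper irreducible family of members through $p$ of dimension at least $F-1$. By bend-and-break only finitely many members pass through two distinct points. So this family sweeps out an irreducible subvariety $Z_p\subset Z$ of dimension at least $F$, with $p\in Z_p$.

Every curve in $Z_p$ lies in the image of a ruled surface whose fibres map to members of $\mathcal V$ and which has a section contracted to $p$. So its class is a multiple of $\ell$.

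Let $L$ be a nef divisor with $\ell(L)=0$, let $D$ be very ample, and let $n-F<j\le n$. Let $T$ be the intersection of $Z$ with $n-j$ general members of $|D|$. For $p\in T$, every component of $T\cap Z_p$ has dimension at least $F-(n-j)\ge1$. So every component of $T$ is covered by curves on which $L$ has degree zero. By Kodaira's lemma $L$ is not big on such a component. Hence
\[
L^jD^{n-j}\cdot Z=L^j\cdot T=0.
\]
This shows that $(L+tD)^n\cdot Z$ is divisible by $t^F$. The classes $L$ are Zariski dense in $\ker\ell$, and $\ell(L+tD)=t\ell(D)$. The claim follows.
\end{proof}

Let $\Num^*(X)$ be the Chow ring of $X$ modulo numerical equivalence, with complex coefficients. Suppose that we are given an isomorphism of graded algebras
\begin{equation}\label{eq:iso}
\Num^*(X)\simeq C_W.
\end{equation}
Then $N$ is the number of mirrors and $V=\Num^1(X)$. The degree map on $S_N$ vanishes on $I_N$, so it is a nonzero multiple of $f\mapsto\partial_f\Pi$. Hence, if a subvariety $Z$ of codimension $k$ has class $g$, then $g\notin I$ and
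\begin{equation}\label{eq:volume}
\lambda^{N-k}\cdot Z=c\,U_g(\lambda)
\end{equation}
for a nonzero constant $c$. In particular $\lambda^N$ is a multiple of $\Pi(\lambda)$, and no mirror contains an ample class.

\begin{cor}\label{cor:ray}
Under the assumption \eqref{eq:iso}, every extremal ray of $X$ is spanned by an admissible form.
\end{cor}

\begin{proof}
Combine Proposition~\ref{prop:ray} with \eqref{eq:volume}.
\end{proof}

\begin{lem}\label{lem:face}
Under the assumption \eqref{eq:iso}, a mirror which meets the relative interior of a face of the nef cone contains this face.
\end{lem}

\begin{proof}
Let $D$ be ample. For a nef class $L$ let $\nu(L)$ be the largest $j$ with $L^jD^{N-j}\neq0$. The order of $(L+tD)^N$ at $t=0$ is $N-\nu(L)$. By \eqref{eq:volume} it is also the number of mirrors containing $L$.

If $L$ and $L'$ lie in the relative interior of the same face, then $mL-L'$ and $mL'-L$ are nef for large $m$. So $\nu(L)=\nu(L')$, and the number of mirrors through a point is constant on the relative interior. A general point of the face lies only on the mirrors which contain the face, so the same holds for every point of the relative interior.
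\end{proof}

\section{Fano realizations of coinvariant algebras}

\begin{ex}\label{ex:dihedral}
For $m\ge2$ let $X_m$ be the blow-up of $\PP^m$ at a point, with hyperplane class $\eta$ and exceptional divisor $E$. The class $-K=2\eta+(m-1)(\eta-E)$ is ample, and the Chow ring is
\[
\Z[\eta,E]/\big(\eta E,\ \eta^m+(-E)^m\big).
\]
In complex coordinates the basic invariants of $I_2(m)$ are $z_1z_2$ and $z_1^m+z_2^m$. So $X_m$ realizes $C_{I_2(m)}$.
\end{ex}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $W$ be a finite Coxeter group and fix an algebraically closed ground field. The following are equivalent:
\begin{itemize}
\item[(1)] $W$ has no irreducible component of type $H_3$ or $H_4$;
\item[(2)] there is a smooth Fano variety $X$ with $CH^*(X)\otimes\C\simeq C_W$;
\item[(3)] there is a smooth Fano variety $X$ with $\Num^*(X)\simeq C_W$.
\end{itemize}
Over the complex numbers they are also equivalent to
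\begin{itemize}
\item[(4)] there is a Fano manifold $X$ with $H^*(X,\C)\simeq C_W$.
\end{itemize}
The isomorphisms are isomorphisms of graded algebras, with degrees doubled in \textup{(4)}.
\end{thm}

\begin{proof}
If (1) holds, a product of complete flag varieties and varieties $X_m$ satisfies (2), and also (4) over $\C$. In the situation of (2) the intersection pairing is nondegenerate, because $C_W$ is Gorenstein. So (2) implies (3). In the situation of (4), $H^2(X,\C)$ is spanned by divisors and generates the cohomology. So (4) implies (3) by Poincar\'e duality.

It remains to derive a contradiction from \eqref{eq:iso} when $W=W_1\times W_2$ with $W_1$ of type $H_3$ or $H_4$. In what follows, ``rational'' and ``real'' refer to the $\Q$-structure on $V$ given by divisors. We do not assume that the real structure is the Euclidean one.

\smallskip
\emph{Step 1: reduction to $W_1$.} The extremal rays are rational and span $V^*$. By Corollary~\ref{cor:ray} and Theorem~\ref{thm:admissible}, each of them lies in $V_1^*$ or in $V_2^*$. So the decomposition $V=V_1\oplus V_2$ is rational, and the nef cone is a product $\NN\times\NN_2$. The ideal $I\cap\Sym(V_1)$, which defines $C_{W_1}$, is rational. Hence the invariant form $q$ of $W_1$ can be chosen rational, and the set $\BB\subset\PP(V_1^*)$ is stable under $\operatorname{Aut}(\C)$.

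\smallskip
\emph{Step 2: every extremal ray in $V_1^*$ is spanned by a root.} Otherwise $W_1$ is of type $H_3$ and some vertex $a\in\BB$ is rational. The group $\operatorname{Aut}(\C)$ normalizes the group of automorphisms of the conic $Q$ preserving $\BB$. So it respects antipodes, and the antipode of a rational vertex is rational. Let $P\subset V_1^*$ be the rational plane spanned by $a$ and its antipode. The line orthogonal to $P$ is a rational five-fold axis.

By \eqref{eq:vertices}, two distinct antipodal pairs have cross-ratio $-\tau^{\pm2}\notin\Q$. So all rational vertices lie in $P$. Next, the squared cosine of the angle between two rational non-isotropic lines, computed with $q$, is rational. For a root and a five-fold axis it equals $0$ or $(5\pm\sqrt5)/10$. So all rational roots lie in $P$ as well. By Theorem~\ref{thm:admissible}, the plane $P$ then contains all extremal rays in $V_1^*$. This is impossible, since they span $V_1^*$.

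\smallskip
\emph{Step 3: the walls of $\NN$ generate $W_1$.} By Step 2 each facet of $\NN$ lies on a rational mirror. Let $W'\subset W_1$ be generated by the corresponding reflections. Since $q$ is rational, $W'$ acts by rational matrices. The cone $\NN$ is bounded by mirrors of $W'$ and its interior meets no mirror. So it is a chamber of $W'$, and its translates cover the space of real points of $V_1$.

Let $s\in W_1$ be any reflection, and let $M$ be the space of real points of its mirror. Then $M$ has codimension one or two. It is covered by finitely many translates of relatively open faces of $\NN$, and one of them contains a nonempty open subset of $M$. After conjugating $s$ by an element of $W'$, this is the relative interior of a face $\Phi$ of $\NN$. By Lemma~\ref{lem:face}, applied to $\Phi\times\NN_2$, the mirror of $s$ contains $\Phi$. So $\Phi$ spans $M$.

If $\Phi$ is a facet, then $s\in W'$ by definition. Otherwise $\Phi$ lies on two facets, and $s$ fixes the intersection of their mirrors pointwise. The stabilizer of this intersection is dihedral of order $2m$ with $m$ prime, so it is generated by the reflections in these two facets. Again $s\in W'$. Hence $W'=W_1$.

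\smallskip
Thus $W_1$ acts on $V_1$ by rational matrices. But it contains a product of two reflections with trace $\dim V_1-2+2\cos(2\pi/5)$, which is irrational.
\end{proof}

\section{Real coefficients and complete flag varieties}

In this section the ground field is $\C$. The varieties $X_m$ do not realize the \emph{real} coinvariant algebras of the dihedral groups for $m\geq 3$. Indeed, their quadratic relation $\eta E$ is indefinite, while the invariant quadratic form of a real reflection group is definite. Definiteness alone turns out to be a strong condition.

Recall that the pseudoindex of a Fano manifold is the least anticanonical degree of a rational curve. We use two known results on the elementary contractions of a Fano manifold $X$:
\begin{itemize}
\item[(a)] if all fibres of such a contraction have dimension at most one, it is a conic bundle or the blow-up of a smooth subvariety of codimension two (Ando~\cite{An}, Wi\'sniewski~\cite[Theorem~1.2]{Wi});
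\item[(b)] if all such contractions are smooth $\PP^1$-fibrations, then $X$ is a complete flag variety $G/B$ \cite[Theorem~1.2]{OSWW}.
\end{itemize}

\begin{thm}\label{thm:definite}
A Fano manifold $X$ of positive dimension is a complete flag variety if and only if its pseudoindex is at least $2$ and $H^2(X,\R)$ has a basis $\lambda_1,\ldots,\lambda_r$ with
\[
\lambda_1^2+\cdots+\lambda_r^2=0\quad\text{in }H^4(X,\R).
\]
\end{thm}

\begin{proof}
For $G/B$ the anticanonical class $2\rho$ is divisible by $2$, and the relation is given by an invariant scalar product.

Conversely, consider the contraction of an extremal ray spanned by $\ell$. Let $D$ be an ample class with $\ell(D)=1$. If a surface $Z$ is mapped to a point, then every class $\lambda$ is numerically equivalent to $\ell(\lambda)D$ on $Z$. This gives
\[
0=\sum_i\lambda_i^2\cdot Z=\Big(\sum_i\ell(\lambda_i)^2\Big)\,D^2\cdot Z>0,
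\]
which is absurd. So (a) applies. A blow-up in codimension two and a conic bundle with a singular fibre both contain rational curves of anticanonical degree one. Hence the contraction is a smooth $\PP^1$-fibration, and we conclude by (b).
\end{proof}

In particular, if the real coinvariant algebra of $W$ is the cohomology of a Fano manifold of pseudoindex at least $2$, then $W$ is a Weyl group. Indeed, the ring determines $\Pi$, and hence the arrangement of mirrors.

\begin{cor}\label{cor:homotopy}
A Fano manifold which is homotopy equivalent to a complete flag variety $G/B$ is isomorphic to $G/B$.
\end{cor}

\begin{proof}
Such a manifold $X$ inherits the quadratic relation of $G/B$. Stiefel--Whitney classes of closed manifolds are homotopy invariants, so $w_2(X)=0$. Thus $c_1(X)$ is divisible by $2$, and the pseudoindex is at least $2$. By Theorem~\ref{thm:definite}, $X\simeq G'/B'$ for some semisimple group $G'$.

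The group $H^2(G/B,\Z)$ is the weight lattice, and the coroots are exactly the primitive integral linear forms on it which divide the polynomial $\lambda\mapsto\lambda^N$. So the integral cohomology ring determines the root system, and $G'/B'\simeq G/B$.
\end{proof}

The Fano hypothesis is needed here, since the Hirzebruch surface $\mathbb F_2$ is diffeomorphic to $\PP^1\times\PP^1$. Without it, even a non-crystallographic real coinvariant algebra can occur.

\begin{ex}\label{ex:HM}
Let $\mathcal E$ be a vector bundle of rank two on $\PP^{m-1}$, $m\geq 3$, whose Chern numbers satisfy $c_1^2<4c_2$. Then
\[
H^*(\PP(\mathcal E),\R)=\R[\eta,\xi]/(\eta^m,\ \xi^2-c_1\eta\xi+c_2\eta^2)=\R[x,y]/(x^m,\ x^2+y^2),
\]
where $x=\tfrac12\sqrt{4c_2-c_1^2}\,\eta$ and $y=\xi-\tfrac12c_1\eta$. Modulo $x^2+y^2$ we have $(2x)^m=2\operatorname{Re}(x+iy)^m$. So this ring is the real coinvariant algebra of $I_2(m)$.

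The Horrocks--Mumford bundle~\cite{HM} on $\PP^4$ has $c_1=5$ and $c_2=10$. Its projectivization is therefore a smooth projective fivefold whose real cohomology is the real coinvariant algebra of $H_2=I_2(5)$. This fivefold is not Fano by \cite{APW}.
\end{ex}

\begin{rem}
Suppose one could show, for some $m$, that no projective manifold has the real coinvariant algebra of $I_2(m)$ as its cohomology. By Example~\ref{ex:HM} there would then be no rank two bundle on $\PP^{m-1}$ with $c_1^2<4c_2$. For large $m$ this is part of Hartshorne's splitting conjecture~\cite{Ha}.

Two questions remain open. The first is whether the Fano hypothesis can be removed in types $H_3$ and $H_4$. The second is whether a Fano manifold of pseudoindex one can realize the real coinvariant algebra of a non-crystallographic dihedral group.
\end{rem}

\end{document}
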